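# Dark subsystems and the long-time behaviour of quantum trajectories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behaviour of finite-dimensional quantum trajectories for arbitrary instruments, perfect or imperfect, in an arbitrary ergodic environment. No irreducibility, purification or Doeblin condition is assumed. Every trajectory converges exponentially fast to a moving error-correcting code, whose logical state evolves by a compact group. This gives a complete classification of the stationary laws and a pathwise ergodic theorem for all continuous observables. It also gives an algebraic criterion, necessary and sufficient, for stability of the filter, and shows that a stable filter is always exponentially stable. We deduce a quenched spectral gap and a quenched Berry–Esseen theorem.

## 1. Introduction and results

### 1.1 The model

Let $\mathsf S$ be the set of states (density matrices) in $M_d$, with the trace norm $\|\cdot\|_1$. The environment $(\Omega,\mathbb P,\theta)$ is an invertible ergodic probability-preserving system on a standard Borel space. The instrument consists of a measurable family of finite measures $\nu_\omega$ on a standard Borel outcome space $\Xi$, and jointly measurable completely positive (CP) maps $T_{\omega,a}$ on $M_d$, such that
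$$\Phi_\omega=\int T_{\omega,a}\,\nu_\omega(da)$$
preserves the trace. This is the model of Hafouta and Pathirana [HP]. We make no other standing assumption.

Given outcomes $(a_n)$, write
$$T_n=T_{\theta^n\omega,a_n},\qquad W_{m,n}=T_{n-1}\cdots T_m,\qquad W_n=W_{0,n},\qquad W\cdot Y=\frac{WY}{\operatorname{tr}WY}.$$
Put $\nu^n_\omega=\nu_\omega\otimes\dots\otimes\nu_{\theta^{n-1}\omega}$ and $\Phi^n_\omega=\int W_n\,d\nu^n_\omega$.

For an initial state $\rho$, the *record* $(a_n)_{n\ge0}$ has the law $Q_{\omega,\rho}$ with marginals $\operatorname{tr}(W_n\rho)\,d\nu^n_\omega$. The *trajectory*, or *filter*, is the Markov chain $\rho_n=W_n\cdot\rho$. Its transition operators are $K^n_\omega f(\rho)=\mathbb E_{\omega,\rho}f(\rho_n)$.

A *stationary state* is a measurable family of states with $\Phi_\omega\sigma_\omega=\sigma_{\theta\omega}$. An *equivariant family* is a measurable family of probability measures on $\mathsf S$ with $\mu_\omega K^1_\omega=\mu_{\theta\omega}$. Both are taken modulo null sets. Without disorder, that is, when $\Omega$ is a point, equivariant families are the invariant measures.

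The instrument is *perfect* if each $T_{\omega,a}$ has a single Kraus operator. Filters of finite hidden Markov models are the special case $T_a\rho=\sum_{j,k}\mathsf p_{jk}(a)\rho_{jj}|k\rangle\langle k|$.

### 1.2 Previous results

*Perfect measurements, no disorder.* Kümmerer and Maassen proved a pathwise ergodic theorem for linear observables [KM]. They also identified dark subspaces as the obstruction to purification [MK]. Benoist, Fraas, Pautrat and Pellegrini [BFPP] proved uniqueness of the invariant measure and exponential convergence, assuming purification and a unique stationary state. Limit theorems and a spectral gap followed [BFP, BHP]. Benoist, Pellegrini and Szczepanek [BPS] classified the invariant measures of irreducible perfect instruments, and proved exponential approach to the dark subspaces.

*Imperfect measurements, no disorder.* Amini, Benoist, Bompais and Pellegrini [ABBP] treated irreducible instruments with finitely many outcomes. They showed that the filter is stable exactly when normalized products of the $T_a$ accumulate at a rank-one map, and that the invariant measure is then unique. They obtain no rate, and point out that one is needed for further limit theorems. For hidden Markov models, uniqueness of the invariant measure is Blackwell's problem of 1957. There the rank-one condition is sufficient by Kochman and Reeds [KR], and necessary by Chigansky and van Handel [CvH].

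*With disorder.* Purification of perfect measurements is studied in [EMPS], and limit theorems for the record in [EMP, Pa]. For the law of the posterior state, [HP] proves uniqueness, an ergodic theorem and quenched Berry–Esseen bounds under a uniform Doeblin condition. For $d\ge2$ that condition excludes every perfect instrument with invertible Kraus operators, because these preserve rank.

### 1.3 The structure theorem

Let $X=\Omega\times\Xi^{\mathbb Z}$, with points $x=(\omega,(a_n))$ and shift $\tau x=(\theta\omega,(a_{n+1}))$. Let $\mathcal F_n$ be the σ-algebra generated by $\omega$ and $(a_k)_{k<n}$. A stationary state $\sigma$ defines a $\tau$-invariant law $\mathbb Q_\sigma$ on $X$: the environment has law $\mathbb P$, and given $\omega$ each tail $(a_n)_{n\ge m}$ has law $Q_{\theta^m\omega,\sigma_{\theta^m\omega}}$.

A finite-dimensional C\*-algebra $\mathcal A=\bigoplus_jM_{k_j}$ carries the trace $\operatorname{Tr}$ that equals $1$ on minimal projections. Let $\mathsf S(\mathcal A)$ be its set of density matrices. An *encoding* is a channel $J:\mathcal A\to M_d$ that has a channel as a left inverse. Encodings preserve trace distance, and hence orthogonality.

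For a group-valued function $g$ on $X$, write $g_n(x)=g(\tau^{n-1}x)\cdots g(x)$.

**Theorem 1.** There are $\gamma>0$ and $s\ge1$, and for each $i\le s$ the following objects:

- an ergodic law $\mathbb Q^i=\mathbb Q_{\sigma^i}$, these laws being mutually singular;
- a finite-dimensional C\*-algebra $\mathcal A_i$, with $\sum_i\operatorname{Tr}1_{\mathcal A_i}\le d$, and a compact group $G_i\subset\operatorname{Aut}\mathcal A_i$;
- $\mathcal F_0$-measurable encodings $J^i_x:\mathcal A_i\to M_d$, and an $\mathcal F_1$-measurable map $g^i:X\to G_i$.

They have the following properties.

**(a) Dark subsystems.** For $\mathbb Q^i$-a.e. $x$ and every $\xi\in\mathsf S(\mathcal A_i)$,
$$T_0\cdot J^i_x\xi=J^i_{\tau x}\,g^i(x)\xi .$$
The law $Q_{\omega,J^i_x\xi}$ does not depend on $\xi$. It is the conditional law of $(a_n)_{n\ge0}$ given $\mathcal F_0$.

**(b) Classification.** Let $\mathcal O=\bigsqcup_i\mathsf S(\mathcal A_i)/G_i$. For $o=(i,G_i\xi)\in\mathcal O$, define $\mu^o$ by
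$$\iint f(\omega,\rho)\,\mu^o_\omega(d\rho)\,\mathbb P(d\omega)=\int_X\int_{G_i}f(\omega,J^i_xk\xi)\,dk\,\mathbb Q^i(dx),$$
where $dk$ is the Haar probability measure. Then $\lambda\mapsto\int\mu^o\,\lambda(do)$ is a bijection from the probability measures on $\mathcal O$ onto the equivariant families.

**(c) Exponential tracking.** Fix any invariant Borel sets $X_i$ with $\mathbb Q^i(X_i)=1$. For a.e. $\omega$, every $\rho\in\mathsf S$ and $Q_{\omega,\rho}$-a.e. record, there are $i$, $x\in X_i$, $\xi\in\mathsf S(\mathcal A_i)$ and $C<\infty$ such that
$$\|\rho_n-J^i_{\tau^nx}\,g^i_n(x)\xi\|_1\le Ce^{-\gamma n}\qquad(n\ge0).$$
The point $x$ has environment $\omega$ and agrees with the record from some time on. The pair $(i,x)$ depends only on $\omega$ and the record.

**(d) Pathwise ergodic theorem.** Fix countably many bounded measurable functions $f(\omega,\rho)$, continuous in $\rho$. For a.e. $\omega$, every $\rho$ and $Q_{\omega,\rho}$-a.e. record, there is $o\in\mathcal O$ such that, for all these $f$,
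$$\frac1N\sum_{n<N}f(\theta^n\omega,\rho_n)\longrightarrow\iint f\,d\mu^o\,d\mathbb P .$$

### 1.4 Stability, uniqueness and fluctuations

Call two states $\rho,\rho'$ a *dark pair at $\omega$* if, for all $n\ge0$ and $\nu_\omega^n$-almost all outcomes,
$$\operatorname{tr}W_n\rho=\operatorname{tr}W_n\rho'\qquad\text{and}\qquad\operatorname{tr}\big[(W_n\rho)(W_n\rho')\big]=0. \tag{1}$$
The record cannot distinguish such states, yet they stay orthogonal forever.

**Theorem 2.** Either almost every $\omega$ has a dark pair, or almost none does. The following are equivalent.

1. Almost no $\omega$ has a dark pair.
2. Every $\mathcal A_i$ equals $\mathbb C$.
3. There are only finitely many extremal equivariant families.
4. For a.e. $\omega$ and every $\rho$, $\|W_n\cdot\rho-W_n\cdot I\|_1\to0$ in $Q_{\omega,\rho}$-probability.
5. There is $\gamma>0$ such that, for a.e. $\omega$ and all $\rho,\rho'$ with $Q_{\omega,\rho}\ll Q_{\omega,\rho'}$,
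$$\|W_n\cdot\rho-W_n\cdot\rho'\|_1=O(e^{-\gamma n})\qquad Q_{\omega,\rho}\text{-a.s.}$$

The equivariant family is unique if and only if these conditions hold and the stationary state is unique.

Without disorder and with $\Xi$ finite, it suffices to check (1) for $n=d^2-1$.

Let $\kappa_n(\omega)=\frac12\sup_{\rho,\rho'}\|\Phi^n_\omega(\rho-\rho')\|_1$, and let $[f]_\alpha$ be the $\alpha$-Hölder seminorm on $\mathsf S$.

**Theorem 3.** For $0<\alpha\le\frac12$, the following are equivalent.

1. For a.e. $\omega$ and any two initial states, the Wasserstein distance between the two laws of $\rho_n$ tends to $0$.
2. Almost no $\omega$ has a dark pair, and $\mathbb P(\kappa_n<1)>0$ for some $n$.
3. There are $\gamma>0$ and an a.s. finite $C(\omega)$ with $[K^n_\omega f]_\alpha\le C(\omega)e^{-\gamma n}[f]_\alpha$ for all $f$ and $n$.

Only the last theorem uses mixing of the environment. Let $\mathcal I$ be a sub-σ-algebra on $\Omega$ for which the instrument is measurable. Put
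$$\phi(r)=\sup\Big\{|\mathbb P(B\mid A)-\mathbb P(B)|:\ A\in\textstyle\bigvee_{k<0}\theta^{-k}\mathcal I,\ \mathbb P(A)>0,\ B\in\bigvee_{k\ge r}\theta^{-k}\mathcal I\Big\}.$$

**Theorem 4.** Assume the conditions of Theorem 3, and $\phi(r)<1$ for some $r$. Let $f(\omega,\rho)$ be real, bounded, measurable, and Hölder in $\rho$ uniformly in $\omega$. Put $S_N=\sum_{n<N}f(\theta^n\omega,\rho_n)$.

There is a constant $\Sigma\ge0$ such that, for a.e. $\omega$ and every $\rho$, $\operatorname{Var}_{\omega,\rho}(S_N)/N\to\Sigma^2$. If $\Sigma>0$, then
$$\sup_t\left|Q_{\omega,\rho}\left(\frac{S_N-\mathbb E_{\omega,\rho}S_N}{\sqrt{\operatorname{Var}_{\omega,\rho}S_N}}\le t\right)-\int_{-\infty}^t\frac{e^{-u^2/2}}{\sqrt{2\pi}}\,du\right|=O_\omega\!\left(\frac{\log N}{\sqrt N}\right).$$

### 1.5 What is new

To my knowledge, Theorem 1 is new for imperfect instruments even without disorder, and new with disorder even for perfect instruments. Theorem 2 solves Blackwell's problem for all quantum instruments in ergodic environments. Without disorder and with finitely many outcomes, it replaces the asymptotic rank-one condition by finitely many polynomial equations. Theorems 2 and 3 supply the rate left open in [ABBP].

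Theorem 4 replaces the Doeblin condition by the bare property that the law of $\rho_n$ forgets the initial state. It does not contain the Berry–Esseen theorem of [HP]. Under the Doeblin condition, that theorem needs no mixing, no Hölder regularity and no logarithm.

**Examples.**

*Weak measurement of a qubit.* Take Kraus operators $U_\omega D_\pm$, with $U_\omega$ unitary, $D_+=\frac12\operatorname{diag}(\sqrt3,1)$ and $D_-=\frac12\operatorname{diag}(1,\sqrt3)$. The Doeblin condition fails. A dark pair would give an orthonormal basis in which $D_+^2$ is scalar, so there is none. Also $\kappa_2<1$ unless $U_\omega$ is diagonal or antidiagonal. Theorem 3 therefore applies unless $U_\omega$ has one of these two forms almost surely.

*Noisy detectors.* Suppose that $T_{\omega,a}-c(\omega,a)\Phi_\omega$ is a positive map, with $c>0$. A dark pair then forces $\kappa_n=1$ for all $n$. So Theorem 3 applies exactly when $\mathbb P(\kappa_n<1)>0$ for some $n$.

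*A hidden bit.* Flip a classical bit with probability $\frac12$ and record only whether it was flipped. Then $\mathcal A=\mathbb C^2$, $G=\mathbb Z/2$ and $\mathcal O=[0,\frac12]$. This recovers an example computed in [CvH].

**Method.** We condition on the infinite past of the record and rescale the instrument by the resulting filter. This produces unital CP maps, whose bounded backward orbits form a C\*-algebra. The construction is a noncommutative Poisson boundary in the sense of Izumi [Iz]. It plays the role of the conditional tail σ-field in classical filtering [Ku, CvH]. Stationarity forces the dynamics on this algebra to be isometric, and everything transverse to it decays exponentially.

## 2. Stationary records

We use three elementary facts.

**(E1)** Since $Q_{\omega,\rho}$ is affine in $\rho$, we have $Q_{\omega,\rho}(B)=\operatorname{tr}(M_\omega(B)\rho)$ with $0\le M_\omega(B)\le I$. Hence states with mutually singular record laws are orthogonal. The shifted record $(a_{N+n})_{n\ge0}$ has law $Q_{\theta^N\omega,\Phi^N_\omega\rho}$. Given the first $N$ outcomes, it has law $Q_{\theta^N\omega,\rho_N}$.

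**(E2)** The likelihood ratio $\operatorname{tr}W_n\rho'/\operatorname{tr}W_n\rho$ is a nonnegative $Q_{\omega,\rho}$-supermartingale. It tends to $0$ if $Q_{\omega,\rho'}\perp Q_{\omega,\rho}$. Taking $\rho'=I/d$ and using (E1), we get, $Q_{\omega,\rho}$-a.s. and for all $N$,
$$\inf_{n\ge N}\frac{\operatorname{tr}W_{N,n}\rho_N}{\operatorname{tr}W_{N,n}I}>0. \tag{2}$$

**(E3)** For Hermitian $Y$ we have $\|W_nY\|_1\le\operatorname{tr}W_n|Y|$, so $\int\|W_nY\|_1\,d\nu^n_\omega\le\|Y\|_1$. The same holds for $\mathrm{id}_k\otimes W_n$.

**Lemma 5.** Let $\mathbb Q$ be a $\tau$-invariant probability on $X$. Let a compact metrizable group $H$ act isometrically on a compact metric space, and let $\beta:X\to H$ be $\mathcal F_1$-measurable. Every measurable solution of $v\circ\tau=\beta v$ is a.e. equal to an $\mathcal F_0$-measurable map.

Modulo null sets, invariant sets belong both to $\mathcal F_0$ and to $\mathcal F^+=\sigma(\omega,a_n:n\ge0)$.

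*Proof.* Choose $\mathcal F_n$-measurable maps $v_n$ with $\mathbb E\operatorname{dist}(v,v_n)\to0$. The map $(\beta_nv_n)\circ\tau^{-n}$ is $\mathcal F_0$-measurable. Its expected distance from $v=(\beta_nv)\circ\tau^{-n}$ equals $\mathbb E\operatorname{dist}(v,v_n)$. This proves the first claim.

For invariant sets take $\beta$ trivial. For $\mathcal F^+$, approximate by functions of $(\omega,(a_k)_{k\ge-n})$ and compose with $\tau^n$. ∎

**The stationary filter.** Let $\sigma$ be a stationary state and put $\pi^{(n)}=W_{-n,0}\cdot\sigma_{\theta^{-n}\omega}$. Integrating $W_{-n-1,0}\sigma_{\theta^{-n-1}\omega}$ over $a_{-n-1}$ gives $W_{-n,0}\sigma_{\theta^{-n}\omega}$. So $\pi^{(n)}$ is a bounded $\mathbb Q_\sigma$-martingale for the filtration generated by $(\omega,a_{-n},\dots,a_{-1})$. Let $\pi$ be its limit, which is $\mathcal F_0$-measurable.

Passing to the limit in (E1) shows that
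$$\text{given }\mathcal F_0,\text{ the record }(a_n)_{n\ge0}\text{ has law }Q_{\omega,\pi}. \tag{3}$$
In particular $\operatorname{tr}T_0\pi>0$ a.s. We also have $\mathbb E[\pi\mid\omega]=\sigma_\omega$. Letting $n\to\infty$ in $\pi^{(n+1)}\circ\tau=T_0\cdot\pi^{(n)}$ gives $\pi\circ\tau=T_0\cdot\pi$.

The next lemma is close to known decomposition results [BGP, EMP, ES]. We prove it in the form we need.

**Lemma 6.** There are stationary states $\sigma^1,\dots,\sigma^s$ and a convex combination $\bar\sigma$ of them, with positive weights, such that the following hold.

1. The laws $\mathbb Q^i=\mathbb Q_{\sigma^i}$ are ergodic, and are mutually singular on $\mathcal F^+$.
2. Every $\mathbb Q_\sigma$ is a convex combination of the $\mathbb Q^i$.
3. If $P_\omega$ is the support projection of $\bar\sigma_\omega$, then $t_n(\omega):=\operatorname{tr}(P^\perp_{\theta^n\omega}\Phi^n_\omega I)$ decreases to $0$ a.s.

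*Proof.* The Cesàro means of $\omega\mapsto\Phi^n_{\theta^{-n}\omega}(I/d)$ have weak cluster points in $L^2$, and these are stationary states. Let $\bar\sigma$ be a stationary state of maximal expected rank. One is obtained as a countable convex combination of a maximizing sequence. Every stationary $\sigma$ is then supported in $P$, since otherwise $(\sigma+\bar\sigma)/2$ would have larger expected rank.

Let $\pi$ be the stationary filter of $\bar\sigma$. Let $B_1,\dots,B_k$ be a partition of $X$ into invariant sets of positive $\mathbb Q_{\bar\sigma}$-measure. Each $\mathbb Q_{\bar\sigma}(\cdot\mid B_j)$ is invariant, and has marginal $\mathbb P$ because $\mathbb P$ is ergodic. By Lemma 5 it still satisfies (3).

Let $\sigma^j_\omega$ be the mean of $\pi$ given $\omega$ under this measure. By (3), $\mathbb E[\pi\circ\tau\mid\mathcal F_0]=\Phi_\omega\pi$. So $\sigma^j$ is stationary, $\mathbb Q_{\bar\sigma}(\cdot\mid B_j)=\mathbb Q_{\sigma^j}$, and $\bar\sigma=\sum_j\mathbb Q_{\bar\sigma}(B_j)\sigma^j$.

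By Lemma 5 these laws are mutually singular on $\mathcal F^+$. By (E1) the states $\sigma^j_\omega$ are orthogonal, so $k\le d$. A partition with $k$ maximal gives item 1.

For stationary $\sigma$, the least $C(\omega)$ with $\sigma_\omega\le C(\omega)\bar\sigma_\omega$ is finite and satisfies $C\circ\theta\le C$. It is therefore constant, and $\mathbb Q_\sigma\le C\mathbb Q_{\bar\sigma}$. The density is invariant, which gives item 2.

The operator $\Phi_\omega^*(P^\perp_{\theta\omega})$ lies between $0$ and $I$ and has mean zero in $\bar\sigma_\omega$. So it is at most $P^\perp_\omega$, and $t_n$ decreases. The cluster points above are supported in $P$, so the Cesàro means of $\mathbb Et_n$ tend to $0$. This gives item 3. ∎

## 3. The algebra

In Sections 3 and 4 we fix $i$ and work under $\mathbb Q=\mathbb Q^i$, discarding invariant null sets as needed. Let $\pi$ be the stationary filter of $\sigma^i$. Let $\pi_n=\pi\circ\tau^n$, and let $p_n$ be its support projection. Put
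$$\hat T_n=\frac{T_n}{\operatorname{tr}T_n\pi_n},\qquad \hat W_{m,n}=\hat T_{n-1}\cdots\hat T_m,\qquad\hat W_n=\hat W_{0,n}=\frac{W_n}{\operatorname{tr}W_n\pi}.$$
Since $\hat T_n\pi_n=\pi_{n+1}$, the formula
$$\hat T_n(\pi_n^{1/2}A\,\pi_n^{1/2})=\pi_{n+1}^{1/2}R_n(A)\,\pi_{n+1}^{1/2}$$
defines a unital CP map $R_n:p_nM_dp_n\to p_{n+1}M_dp_{n+1}$. Define
$$\mathcal A_x=\Big\{(A_n)_{n\le0}:\ A_n\in p_nM_dp_n,\ \ \sup_n\|A_n\|<\infty,\ \ A_n=R_{n-1}A_{n-1}\Big\}.$$
This space depends only on $\omega$ and the past outcomes.

**Lemma 7.** With the sup norm, and the entrywise involution and matrix order, $\mathcal A_x$ is a unital C\*-algebra of dimension at most $d^2$. Its product is
$$(A\circ B)_n=\lim_{k\to\infty}R_{n-1}\cdots R_{n-k}(A_{n-k}B_{n-k}). \tag{4}$$
Appending $A_1=R_0A_0$ and reindexing is a \*-isomorphism $\mathcal A_x\to\mathcal A_{\tau x}$. There are a fixed C\*-algebra $\mathcal A$ and $\mathcal F_0$-measurable \*-isomorphisms $\psi_x:\mathcal A\to\mathcal A_x$.

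*Proof.* On the C\*-algebra of all bounded sequences with $A_n\in p_nM_dp_n$, the map $(\mathcal RA)_n=R_{n-1}A_{n-1}$ is unital and CP. Its fixed space is $\mathcal A_x$. Let $\mathcal E$ be a cluster point of the Cesàro means of its powers, for pointwise entrywise convergence. Then $\mathcal E$ is a unital CP projection onto $\mathcal A_x$.

The Choi–Effros theorem [CE, Theorem 3.1] states that the range of such a projection is a C\*-algebra for the product $\mathcal E(AB)$, with the inherited norm, involution and matrix order. For $A\in\mathcal A_x$, the Schwarz inequality shows that $\mathcal R^k(A^*A)$ increases in $k$, so it converges entrywise. Polarization gives (4).

The kernels of the evaluations $A\mapsto A_{-n}$ decrease in $n$ and have zero intersection. So one of these evaluations is injective on any given finite-dimensional subspace, and $\dim\mathcal A_x\le d^2$. The map $\mathcal A_x\to\mathcal A_{\tau x}$ is bijective, its inverse being deletion of the last entry. It is multiplicative by (4).

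For measurability we use a standard selection theorem [Ke, 28.8 and 12.13]. A Borel set with compact sections has a Borel projection, and has a sequence of Borel selections that is dense in each nonempty section.

Apply this over the space of pasts $(\omega,(a_n)_{n<0})$ to the unit balls of $\mathcal A_x$, in the product topology. From the selections extract a Borel basis of $\mathcal A_x$. By (4) the structure constants are Borel.

For each of the finitely many C\*-algebras $\mathcal B$ of dimension at most $d^2$, the \*-isomorphisms $\mathcal B\to\mathcal A_x$, written in this basis, form a Borel set with compact sections. Hence the isomorphism type of $\mathcal A_x$ is measurable. It is $\tau$-invariant, so it is a.s. constant, and we can select $\psi_x$. ∎

Let $H=\operatorname{Aut}\mathcal A$. This compact group preserves $\operatorname{Tr}$. Through $\psi$, the isomorphism $\mathcal A_x\to\mathcal A_{\tau x}$ becomes an $\mathcal F_1$-measurable map $\beta:X\to H$. Define the $\mathcal F_0$-measurable CP map $J_xA=\pi^{1/2}(\psi_xA)_0\,\pi^{1/2}$. By construction,
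$$\hat T_0J_x=J_{\tau x}\,\beta(x). \tag{5}$$

For $A\in M_k(\mathcal A)$, extend the sequence $\psi_xA$ to all $n\in\mathbb Z$ by the recursion, and set $Y_n(A)=\pi_n^{1/2}(\psi_xA)_n\pi_n^{1/2}$. Here and below we omit $\mathrm{id}_k\otimes$ from the notation. Thus $Y_0(A)=J_xA$ and $Y_{n+1}(A)=\hat T_nY_n(A)$.

**Lemma 8.** Almost surely, for all $k$ and all Hermitian $A\in M_k(\mathcal A)$, the numbers $\|Y_n(A)\|_1$ and $\operatorname{tr}Y_n(A)$ do not depend on $n\in\mathbb Z$. In particular, $J_x$ is injective.

*Proof.* Take $A$ uniformly distributed on the Hermitian unit ball of $M_k(\mathcal A)$, independently of $x$. This distribution is $H$-invariant. So the bounded variables
$$U=\|J_xA\|_1\qquad\text{and}\qquad U'=\|J_{\tau x}\beta(x)A\|_1=\|\hat T_0J_xA\|_1$$
have the same law. By (3) and (E3),
$$\mathbb E[U'\mid\mathcal F_0,A]\le\int\|T_{\omega,a}J_xA\|_1\,\nu_\omega(da)\le U.$$
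The means are equal, so equality holds. Consequently $\mathbb E(U'-U)^2=\mathbb EU'^2-\mathbb EU^2=0$.

Continuity and homogeneity extend $U'=U$ to all Hermitian $A$, and stationarity extends it to all times. For $A\ge0$ the trace norm is the trace, so the trace is constant by linearity.

Finally, if $A$ is Hermitian and $J_xA=0$, then every $Y_n(A)$ vanishes. Hence $A=0$. ∎

## 4. Exponential attraction

Let $V_n$ be the Hermitian part of the range of $J_{\tau^nx}$. By (5) and Lemma 8, $\hat T_n:V_n\to V_{n+1}$ is a bijective isometry for the trace norm. Let
$$q_n=\sup_{Y\in\mathsf S}\operatorname{dist}(\hat W_nY,V_n),$$
with distances in trace norm. This is the norm of the map induced by $\hat W_n$ between the quotients of the Hermitian matrices by $V_0$ and by $V_n$. Hence $q_{m+n}\le q_m\,(q_n\circ\tau^m)$.

**Proposition 9.** Almost surely, $\frac1n\log q_n$ converges to a constant in $[-\infty,0)$.

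*Proof.* Put $Z_n=\operatorname{tr}\hat W_nI$. Then $\|\hat W_nY\|_1\le Z_n\|Y\|_1$ for Hermitian $Y$. By (3),
$$\mathbb E[\hat W_nI\mid\mathcal F_0]\le\Phi^n_\omega I. \tag{6}$$
So $\mathbb EZ_n\le d$, and the variables $Z_n\circ\tau^m$ form a tight family. All limits in Steps 1–4 are in probability.

*Step 1: matrices dominated by $\pi$.* Let
$$\delta_n=\sup_{0\le Y\le\pi}\operatorname{dist}(\hat W_nY,V_n).$$
The compact sets $\Lambda_n=\{\hat W_{-n,0}Y:0\le Y\le\pi_{-n}\}$ decrease in $n$. By a diagonal argument, each point of their intersection is the endpoint $Y_0$ of a sequence with $0\le Y_m\le\pi_m$ and $Y_m=\hat T_{m-1}Y_{m-1}$ for all $m\le0$. The matrices $\pi_m^{-1/2}Y_m\pi_m^{-1/2}$, with inverses taken on the supports, form an element of $\mathcal A_x$. So $\bigcap_n\Lambda_n\subset V_0$. Hence $\delta_n\circ\tau^{-n}\to0$ a.s., and $\delta_n\to0$.

*Step 2: the recurrent subspace.* We claim that $u_n:=\operatorname{tr}(p_n^\perp\hat W_nP_\omega)\to0$. Since $P_\omega\le C(\omega)\sum_j\sigma^j_\omega$, we may treat each $\sigma^j$ separately.

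For $j\ne i$, Lemma 6 and (3) give $Q_{\omega,\sigma^j_\omega}\perp Q_{\omega,\pi}$ a.s. So $\operatorname{tr}\hat W_n\sigma^j_\omega\to0$ by (E2).

For $j=i$ we have $W_n\cdot\sigma^i_\omega=\pi^{(n)}\circ\tau^n$. Therefore
$$\operatorname{tr}(p_n^\perp\hat W_n\sigma^i_\omega)\le Z_n\,\big(\|\pi^{(n)}-\pi\|_1\circ\tau^n\big)\to0.$$

*Step 3: the whole space.* Put $v_n=\operatorname{tr}(p_n^\perp\hat W_nI)$. With $Y=\hat W_kI$ and $P=P_{\theta^k\omega}$,
$$Y\le2PYP+2P^\perp YP^\perp\le2Z_kP+2\operatorname{tr}(P^\perp Y)\,I.$$
Applying $\hat W_{k,2k}$ gives
$$v_{2k}\le2Z_k\,(u_k\circ\tau^k)+2\operatorname{tr}(P^\perp Y)\,(Z_k\circ\tau^k).$$
By (6), $\mathbb E\operatorname{tr}(P^\perp Y)\le\mathbb Et_k\to0$. So $v_{2k}\to0$.

*Step 4: combining the estimates.* For $Y\in\mathsf S$ let $Y'=\hat W_nY$. The Cauchy–Schwarz inequality gives $\|Y'-p_nY'p_n\|_1\le2\sqrt{Z_nv_n}$. Also $0\le p_nY'p_n\le Z_n\lambda_n^{-1}\pi_n$, where $\lambda_n$ is the least positive eigenvalue of $\pi_n$. Applying $\hat W_{n,2n}$ gives
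$$q_{2n}\le2\sqrt{Z_nv_n}\,(Z_n\circ\tau^n)+Z_n\lambda_n^{-1}(\delta_n\circ\tau^n).$$
The law of $\lambda_n$ does not depend on $n$. Therefore $q_{4k}\to0$.

Since $\mathbb E\log^+q_n\le\mathbb EZ_n\le d$, it follows that $\mathbb E\log q_n<0$ for some $n$. By Kingman's subadditive ergodic theorem, $\frac1n\log q_n\to\inf_m\frac1m\mathbb E\log q_m<0$ a.s. ∎

**Proposition 10.** There are $\gamma>0$ and measurable CP maps $L_x:M_d\to\mathcal A$ such that, almost surely, $L_xJ_x=\mathrm{id}$ and
$$\|\hat W_n-J_{\tau^nx}\,\beta_n(x)L_x\|=O(e^{-\gamma n}). \tag{7}$$

*Proof.* Choose $\gamma>0$ with $q_n=O(e^{-2\gamma n})$ a.s. For Hermitian $Y$, let $e_n$ be the Hilbert–Schmidt projection of $\hat W_nY$ onto $V_n$. Then $\|\hat W_nY-e_n\|_1\le\sqrt d\,q_n\|Y\|_1$, and so
$$\|e_{n+1}-\hat T_ne_n\|_1\le\sqrt d\,\big(q_{n+1}+q_n\,(Z_1\circ\tau^n)\big)\|Y\|_1 .$$
Since $Z_1$ is integrable, $Z_1\circ\tau^n=o(n)$ a.s. Thus the right side is $O(e^{-\gamma n})\|Y\|_1$.

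Because $\hat W_n:V_0\to V_n$ is an isometry, $(\hat W_n|_{V_0})^{-1}e_n$ converges in $V_0$ at rate $e^{-\gamma n}$. Call the limit $J_xL_xY$, and extend $L_x$ complex-linearly. Then $L_x$ is measurable, $L_xJ_x=\mathrm{id}$, and (7) holds.

To prove complete positivity, let $Y\ge0$ in $M_k(M_d)$ and put $A=L_xY$. By (7), the distance from $Y_n(A)$ to the positive matrix $\hat W_nY$ tends to $0$. So $\|Y_n(A)\|_1-\operatorname{tr}Y_n(A)\to0$. By Lemma 8 this difference is constant on $\mathbb Z$, hence zero. Thus every $Y_n(A)$ is positive. This means that $A\ge0$. ∎

We now normalize $J$ twice. Both changes preserve (5), (7), the relation $L_xJ_x=\mathrm{id}$, complete positivity, and the $\mathcal F_0$-measurability of $J$.

**Making $J_x$ an encoding.** Write $\operatorname{tr}J_xA=\operatorname{Tr}(h_xA)$. Since $J_x$ is positive and injective, $h_x$ is positive and invertible. By Lemma 8, $h_{\tau x}=\beta(x)h_x$. Replace $J_x$ by $J_x(h_x^{-1/2}\,\cdot\,h_x^{-1/2})$, and $L_x$ by $h_x^{1/2}L_x(\cdot)h_x^{1/2}$. Now $J_x$ is a channel, and (7) gives
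$$\operatorname{Tr}L_xY=\lim_n\frac{\operatorname{tr}W_nY}{\operatorname{tr}W_n\pi}. \tag{8}$$

By (3) and Fatou's lemma, $D_x=\mathbb E[L\mid\mathcal F_0](x)$ is a well-defined CP map that does not increase the trace. Since $J_x$ is $\mathcal F_0$-measurable, $D_xJ_x=\mathrm{id}$. For a fixed state $\xi_*\in\mathsf S(\mathcal A)$, the map
$$Y\mapsto D_xY+(\operatorname{tr}Y-\operatorname{Tr}D_xY)\,\xi_*$$
is then a channel and a left inverse of $J_x$.

**Reducing the group.** We use the Mackey–Zimmer theorem [Zi, §3]. For a cocycle $\beta$ over an ergodic system with values in a compact metrizable group $H$, it gives a closed subgroup $G$ and a measurable $u:X\to H$ with two properties:

- $g(x)=u(\tau x)^{-1}\beta(x)u(x)$ lies in $G$ a.s.;
- the skew product $(x,k)\mapsto(\tau x,g(x)k)$ is ergodic for $\mathbb Q\otimes dk$.

The map $v=uG$ into $H/G$ satisfies $v\circ\tau=\beta v$. By Lemma 5 it is $\mathcal F_0$-measurable. Composing it with a Borel section of $H\to H/G$, we may take $u$ to be $\mathcal F_0$-measurable. This multiplies $u$ on the right by a $G$-valued function, so the skew product changes only by an isomorphism. Now $g$ is $\mathcal F_1$-measurable.

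Replace $J_x$, $L_x$ and $\beta$ by $J_xu(x)$, $u(x)^{-1}L_x$ and $g$.

**Lemma 11.** Let $F(x,\xi)$ be bounded, measurable, and continuous in $\xi\in\mathsf S(\mathcal A)$. For a.e. $x$ and *every* $\xi$,
$$\frac1N\sum_{n<N}F(\tau^nx,g_n(x)\xi)\longrightarrow\int_X\int_GF(y,k\xi)\,dk\,\mathbb Q(dy).$$

*Proof.* Apply Birkhoff's theorem on $X\times G$ to the functions $F(x,k\xi_j)$, where $(\xi_j)$ is a dense sequence. For a.e. $x$ there is a $k$ such that the claim holds on the dense set $\{k\xi_j\}$.

Let $w_\delta(x)$ be the modulus of continuity of $F(x,\cdot)$. Its Birkhoff averages converge a.s. to $\mathbb Ew_\delta$, which tends to $0$ with $\delta$. Since the $g_n(x)$ are isometries, the claim extends to all $\xi$. ∎

## 5. Proof of Theorem 1

Carry out the construction for each $i$ and take the smallest $\gamma$. Shrink the invariant sets $X_i$ so that they are disjoint and all the almost sure statements above hold on them. We omit the index $i$ when it is clear.

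**(a)** By (5), $\hat W_nJ_x\xi=J_{\tau^nx}g_n(x)\xi$, and the right side has trace one. This gives the update rule. It also gives $\operatorname{tr}W_nJ_x\xi=\operatorname{tr}W_n\pi$ for $Q_{\omega,\pi}$-almost all outcomes. Both sides are probability densities for $\nu^n_\omega$, so they agree $\nu_\omega^n$-a.e. Thus $Q_{\omega,J_x\xi}=Q_{\omega,\pi}$, and (3) completes (a).

For the size bound, fix a typical $\omega$ and, for each $i$, a $\mathbb Q^i$-typical past over it. States encoded by different $J^i$ have mutually singular record laws, so they are orthogonal. Each $J^i$ preserves orthogonality. Hence $\sum_i\operatorname{Tr}1_{\mathcal A_i}\le d$.

For the remaining parts we record one consequence of (7). Let $x\in X_i$, and suppose that $\inf_n\operatorname{tr}W_n\rho/\operatorname{tr}W_nI>0$. Since $\pi\le I$, (8) gives $\operatorname{Tr}L_x\rho>0$. Then $\xi=L_x\rho/\operatorname{Tr}L_x\rho$ is a state of $\mathcal A_i$, and
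$$\|W_n\cdot\rho-J_{\tau^nx}\,g_n(x)\xi\|_1=O(e^{-\gamma n}). \tag{9}$$

**(b)** Probability measures on $\mathcal O$ correspond bijectively to families $m=(m_i)$ of $G_i$-invariant measures on $\mathsf S(\mathcal A_i)$ with total mass one.

Given $m$, sample $(i,x,\xi_0)$ from $\sum_i\mathbb Q^i\otimes m_i$. Define $\xi_{n+1}=g(\tau^nx)\xi_n$ and $\rho_n=J_{\tau^nx}\xi_n$ for $n\in\mathbb Z$. This process is stationary. By (a), the conditional law of the future record given $\mathcal F_0$, $i$ and $\xi_0$ is $Q_{\omega,\rho_0}$, and $\rho_{n+1}=T_n\cdot\rho_n$. So the conditional law $\mu^m_\omega$ of $\rho_0$ given $\omega$ is equivariant. It is the mixture of the $\mu^o$ that corresponds to $m$.

Conversely, let $\mu$ be equivariant. Kolmogorov's theorem gives a stationary process $(x,(\rho_n)_{n\in\mathbb Z})$, unique in law, in which, given $\omega$, the state $\rho_n$ has law $\mu_{\theta^n\omega}$ and evolves as a quantum trajectory. The barycenter $\sigma$ of $\mu$ is a stationary state. By (E1), $x$ has law $\mathbb Q_\sigma$, which is a mixture of the $\mathbb Q^i$.

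On the event $x\in X_i$, (2) and (9) show that the distance from $\rho_n$ to $J_{\tau^nx}\mathsf S(\mathcal A_i)$ tends to $0$. This distance is a stationary sequence, so it vanishes. Hence $\rho_n=J_{\tau^nx}\xi_n$ for a unique $\xi_n$, and $\xi_{n+1}=g(\tau^nx)\xi_n$.

Taking expectations in Lemma 11 and using stationarity gives
$$\mathbb E\big[1_{X_i}F(x,\xi_0)\big]=\mathbb E\Big[1_{X_i}\iint F(y,k\xi_0)\,dk\,\mathbb Q^i(dy)\Big].$$
So on $X_i$ the pair $(x,\xi_0)$ has law $\mathbb Q^i\otimes m_i$, with $m_i$ invariant under $G_i$. Therefore $\mu=\mu^m$.

Finally, the stationary process of $\mu^m$ is the one constructed from $m$ above. So $m$ is recovered from $\mu^m$ as the law of $(i,\xi_0)$. This proves injectivity.

**(c)** Disintegrate each $\mathbb Q^i$ over $\mathcal F^+$. Let $B$ be the set of $(\omega,(a_n)_{n\ge0})$ for which, for some $i$, the $i$-th conditional law of the past gives positive mass to completions lying in $X_i$. This Borel set has full measure for every $\mathbb Q^i$, and hence for $\mathbb Q_{\bar\sigma}$.

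Thus $\operatorname{tr}(M_\omega(B_\omega^c)\bar\sigma_\omega)=0$, which gives $M_\omega(B^c_\omega)\le P^\perp_\omega$ for a.e. $\omega$. By (E1), for a.e. $\omega$ and every $\rho$,
$$Q_{\omega,\rho}\big((a_{N+n})_{n\ge0}\notin B_{\theta^N\omega}\big)\le t_N(\omega)\longrightarrow0.$$

So almost surely there is a first $N$ at which the shifted record lies in $B_{\theta^N\omega}$. Complete it to a point $y\in X_i$ and put $x=\tau^{-N}y$. These choices do not involve $\rho$. By (2), the estimate (9) applies at $y$ to the state $\rho_N$, and yields a state $\xi'$. Take $\xi=g_N(x)^{-1}\xi'$.

**(d)** Shrink $X_i$ so that Lemma 11 holds on it for $F(x,\xi)=f(\omega,J_x\xi)$, for each of the given $f$. Require also that Birkhoff's theorem holds on it for the moduli of continuity of $f(\omega,\cdot)$ at rational scales.

By (c) and the second requirement, replacing $\rho_n$ by $J_{\tau^nx}g_n(x)\xi$ does not change the limit of the averages. Lemma 11 identifies that limit, with $o=(i,G_i\xi)$. ∎

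## 6. Proof of Theorem 2

**1⇒2.** Suppose that $\mathcal A_i\ne\mathbb C$, and choose orthogonal states $\xi,\xi'$ in it. By Theorem 1(a), for $\mathbb Q^i$-almost every past, the states $J_x\xi$ and $J_x\xi'$ have the same record law. Under that law their posteriors are a.s. $J_{\tau^nx}g_n(x)\xi$ and $J_{\tau^nx}g_n(x)\xi'$, which are orthogonal. Words on which both traces vanish satisfy (1) trivially. So almost every $\omega$ has a dark pair.

**2⇒5.** When $\mathcal A_i=\mathbb C$, the only state is $\xi=1$. The conclusion of Theorem 1(c) for $\rho'$ holds $Q_{\omega,\rho'}$-a.s., and hence $Q_{\omega,\rho}$-a.s. Both trajectories therefore track the same sequence $J_{\tau^nx}1$.

**5⇒4.** This holds because $Q_{\omega,\rho}\le d\,Q_{\omega,I/d}$.

**4⇒1.** The two states of a dark pair have the same record law. Under this law both posteriors would approach $W_n\cdot I$ in probability, although they stay at distance $2$.

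These implications also prove the dichotomy in the first sentence of the theorem.

**2⇔3.** By Theorem 1(b), the extremal equivariant families correspond to the points of $\mathcal O$. If all $\mathcal A_i=\mathbb C$, then $\mathcal O$ has $s$ points. Otherwise the invariant function $\operatorname{Tr}\xi^2$ takes a continuum of values on $\mathcal O$.

**Uniqueness.** If item 2 holds and the stationary state is unique, then $s=1$ and $\mathcal O$ is a point. Conversely, suppose that the equivariant family is unique. Then item 3 holds. Every stationary state $\sigma$ is the barycenter of an equivariant family, namely the law of its stationary filter given $\omega$. So $\sigma$ is unique.

**The finite test.** We use an increasing chain of subspaces, as in the test for purification in [BAGG]. Discard outcomes of zero $\nu$-mass, and let $\Gamma_{a,j}$ be Kraus operators of $T_a$. Put $\mathcal U_0=\mathcal V_0=\mathbb CI$ and
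$$\mathcal U_{n+1}=\operatorname{span}\{T_a^*Y:Y\in\mathcal U_n,\ a\in\Xi\},\qquad\mathcal V_{n+1}=\operatorname{span}\{\Gamma_{a,j}^*Y\Gamma_{a,k}:Y\in\mathcal V_n,\ a,j,k\}.$$
Condition (1) at length $n$ says that $\rho-\rho'$ is orthogonal to $\mathcal U_n$ and that $\rho\,\mathcal V_n\,\rho'=0$.

Trace preservation gives $I\in\mathcal U_1\cap\mathcal V_1$, so both chains increase, by induction. Each chain is constant as soon as two consecutive terms agree. Both are therefore constant from $n=d^2-1$ on. ∎

## 7. Proof of Theorem 3

Regard $W_n$ as an operator on the Euclidean space of Hermitian matrices, and set
$$\Delta_n(\omega)=\int\|\wedge^2W_n\|^{1/2}\,d\nu^n_\omega .$$
This adapts the exterior-square functional of [BFPP] from Kraus operators to CP maps. In this section, constants written $C$ depend only on $d$ and $\alpha$.

We have $\|\wedge^2W\|^{1/2}\le\|W\|\le C\operatorname{tr}WI$. Hence both $b_n=\Delta_n$ and $b_n=\kappa_n$ are uniformly bounded, and both satisfy
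$$b_{m+n}\le b_m\,(b_n\circ\theta^m). \tag{10}$$

For states, $\|\rho\wedge\rho'\|$ is comparable to $\|\rho-\rho'\|_1$. Indeed $\rho\wedge\rho'=\rho\wedge(\rho'-\rho)$, and contracting $\rho\wedge\rho'$ with the trace gives $\rho'-\rho$. Writing $w=\operatorname{tr}W_n\rho$ and $w'=\operatorname{tr}W_n\rho'$, we obtain
$$ww'\,\|W_n\cdot\rho-W_n\cdot\rho'\|_1\le C\|\wedge^2W_n\|\,\|\rho-\rho'\|_1. \tag{11}$$

**Lemma 12.** For $0<\alpha\le\frac12$, with $\operatorname{osc}f=\sup f-\inf f$,
$$\mathbb E_{\omega,\rho}\|W_n\cdot\rho-W_n\cdot I\|_1\le C\Delta_n(\omega), \tag{12}$$
$$\operatorname{osc}K^{n+m}_\omega f\le C\big(\kappa_n(\omega)+\Delta_m(\theta^n\omega)^\alpha\big)[f]_\alpha, \tag{13}$$
$$[K^n_\omega f]_\alpha\le C\operatorname{osc}f+C\Delta_n(\omega)^{2\alpha}[f]_\alpha. \tag{14}$$

*Proof.* For (12), take $\rho'=I/d$ in (11), divide by $w'$, and use $\|\wedge^2W_n\|^{1/2}\le Cw'$.

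For (13), replace $f(\rho_{n+m})$ by $f(W_{n,n+m}\cdot I)$. By (12) and Jensen's inequality, the mean changes by at most $C\Delta_m(\theta^n\omega)^\alpha[f]_\alpha$. The new variable depends only on the record from time $n$ on. By (E1), its mean varies with $\rho$ by at most $\kappa_n\operatorname{osc}f$.

For (14), we have
$$|K^n_\omega f(\rho)-K^n_\omega f(\rho')|\le\operatorname{osc}f\int|w-w'|\,d\nu^n_\omega+[f]_\alpha\int\min(w,w')\,\|W_n\cdot\rho-W_n\cdot\rho'\|_1^\alpha\,d\nu^n_\omega.$$
The first integral is at most $\|\rho-\rho'\|_1$ by (E3). For $\alpha=\frac12$, the second is at most $C\Delta_n\|\rho-\rho'\|_1^{1/2}$ by (11). Smaller $\alpha$ follow by Jensen's inequality, since $\int\min(w,w')\,d\nu^n_\omega\le1$. ∎

**2⇒3.** Choose states $\rho^1,\dots,\rho^{d^2}$ forming a basis of the Hermitian matrices. The distance from $W_n$ to the rank-one map $Y\mapsto\operatorname{tr}(W_nY)\,(W_n\cdot I)$ bounds the second singular value of $W_n$. Hence
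$$\|\wedge^2W_n\|\le C\operatorname{tr}(W_nI)\sum_j\operatorname{tr}(W_n\rho^j)\,\|W_n\cdot\rho^j-W_n\cdot I\|_1.$$
By the Cauchy–Schwarz inequality and item 4 of Theorem 2,
$$\Delta_n^2\le C\sum_j\mathbb E_{\omega,\rho^j}\|W_n\cdot\rho^j-W_n\cdot I\|_1\longrightarrow0\quad\text{a.s.}$$

So for $b=\Delta$ there is $\ell$ with $\mathbb E\log b_\ell<0$. The same holds for $b=\kappa$ by hypothesis, since $\kappa_\ell\le1$. Choose $\varepsilon>0$ such that the bounded function $h=\log\max(b_\ell,\varepsilon)$ has negative mean.

Cut $[n,n+m)$ into blocks of length $\ell$ and two end pieces. Apply (10), and average over the $\ell$ possible offsets. This gives
$$\log b_m(\theta^n\omega)\le\frac1\ell\sum_{k=n}^{n+m-1}h(\theta^k\omega)+O(1).$$
By Birkhoff's theorem, there is $c>0$ such that
$$b_m(\theta^n\omega)\le C(\omega)e^{-cm}\qquad\text{whenever }0\le n\le2m. \tag{15}$$

Now write $N=2n+m$ with $n=\lfloor N/3\rfloor$, so that $K^N_\omega f=K^n_\omega(K^{n+m}_{\theta^n\omega}f)$. By (14), $[K^{n+m}_{\theta^n\omega}f]_\alpha\le C[f]_\alpha$. Applying (14) again, together with (13),
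$$[K^N_\omega f]_\alpha\le C\big(\kappa_n(\theta^n\omega)+\Delta_m(\theta^{2n}\omega)^\alpha+\Delta_n(\omega)^{2\alpha}\big)[f]_\alpha.$$
By (15), this decays exponentially in $N$.

**3⇒1.** Apply item 3 to 1-Lipschitz functions.

**1⇒2.** For two equivariant families, item 1 shows that the Wasserstein distance between $\mu_{\theta^n\omega}$ and $\mu'_{\theta^n\omega}$ tends to $0$. This is a stationary sequence, so it vanishes. By Theorem 2 there are no dark pairs. The mean of $\rho_n$ is $\Phi^n_\omega\rho$, so item 1 also gives $\kappa_n\to0$ a.s. ∎

## 8. Proof of Theorem 4

We may assume that the Hölder exponent $\alpha$ is at most $\frac12$. Constants may now depend on $f$ and on the model. Write $f_\omega=f(\omega,\cdot)$ and $f_n=f(\theta^n\omega,\rho_n)$.

**Step 1: decay in mean.** Let $b$ be $\Delta$ or $\kappa$, bounded by $C_0\ge1$. By (15), $b_\ell\to0$ a.s. Fix $\phi'\in(\phi(r),1)$. Choose $\eta\in(0,1)$, and then $\varepsilon>0$, so small that
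$$\zeta:=\phi'C_0^{2\eta}+(C_0\varepsilon)^\eta<1.$$
Choose $\ell$ with $\mathbb P(b_\ell>\varepsilon)\le\phi'-\phi(r)$. By (10),
$$b_{k(\ell+r)}\le\prod_{j<k}C_0\,\big(b_\ell\circ\theta^{j(\ell+r)}\big).$$
Given the earlier factors, each factor exceeds $C_0\varepsilon$ with probability at most $\phi'$. Hence $\mathbb E\,b_{k(\ell+r)}^\eta\le\zeta^k$. Since $b$ is bounded, there is $c>0$ with
$$\mathbb E(\kappa_n+\Delta_n^\alpha)\le Ce^{-cn}. \tag{16}$$

**Step 2: the variance.** By the Markov property, $\operatorname{Cov}(f_j,f_{j+k})$ is the covariance of $f_{\theta^j\omega}$ and $K^k_{\theta^j\omega}f_{\theta^{j+k}\omega}$ under the law of $\rho_j$. By (13) and (16), its absolute value is at most $\epsilon_k(\theta^j\omega)$, for functions $\epsilon_k$ with $\sum_k\mathbb E\epsilon_k<\infty$.

By (14), the two functions are uniformly Hölder. Let $\mu$ be the unique equivariant family, and let $c_k(\omega)$ be the covariance of $f_\omega$ and $K^k_\omega f_{\theta^k\omega}$ under $\mu_\omega$. Item 3 of Theorem 3 gives
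$$\operatorname{Cov}(f_j,f_{j+k})=c_k(\theta^j\omega)+O_\omega(e^{-\gamma j}),$$
uniformly in $\rho$.

Apply Birkhoff's theorem to $c_k$ for $k\le M$ and to $\sum_{k>M}\epsilon_k$, and let $M\to\infty$. For a.e. $\omega$ and every $\rho$ we obtain
$$\frac{\operatorname{Var}S_N}{N}\to\Sigma^2:=\mathbb Ec_0+2\sum_{k\ge1}\mathbb Ec_k,\qquad\sum_{m,n<N}|\operatorname{Cov}(f_m,f_n)|=O_\omega(N). \tag{17}$$

**Step 3: reduction to finite dependence.** Assume $\Sigma>0$, and now let $\ell=\lceil A\log N\rceil$ with $A$ large. By (16), Markov's inequality and the Borel–Cantelli lemma, for a.e. $\omega$ and all large $N$,
$$\kappa_\ell(\theta^n\omega)+\Delta_\ell(\theta^n\omega)^\alpha\le N^{-10}\qquad(0\le n\le N).$$

Put $\tilde f_n=f(\theta^n\omega,W_{n-\ell,n}\cdot I)$ for $n\ge\ell$, and $\tilde f_n=f_n$ for $n<\ell$. By (12), $\mathbb E_{\omega,\rho}|f_n-\tilde f_n|=O(N^{-10})$.

Group the outcomes into blocks $z_j=(a_{j\ell},\dots,a_{(j+1)\ell-1})$, for $j\ell<N$. Let $\chi_j$ be the sum of the $\tilde f_n$ over the times $n<N$ in block $j$. It is a function of $(z_{j-1},z_j)$, bounded by $C\ell$.

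We now modify the instrument of each block so that its channel forgets the input exactly. Let $\Psi=\Phi^\ell_{\theta^{j\ell}\omega}$ and $\delta=dN^{-10}$. Multiply the maps $W_{j\ell,(j+1)\ell}$ by $1-\delta$, and add one outcome $*$ with the map
$$T_*Y=\operatorname{tr}(Y)\big[(1-\delta)\Psi(I/d)+\delta I/d\big]-(1-\delta)\Psi Y.$$
For a state $Y$, the traceless matrix $\Psi(I/d-Y)$ has operator norm at most $N^{-10}$. So $T_*$ is positive, and the modified maps define a probability law for block outcomes $z'_j$.

Summing over the outcome of one modified block gives a map whose output does not depend on the input state. So the blocks before it are independent of the blocks after it. Define $\chi'_j$ from $(z'_{j-1},z'_j)$ as before, with value $0$ if either equals $*$. The sequence $(\chi'_j)$ is then 2-dependent.

On sequences without $*$, the new law is the old law multiplied by a constant that is at least $1-N\delta$. Couple the two laws so that they agree with at least this probability. With $S'=\sum_j\chi'_j$, we get
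$$\mathbb E|S_N-S'|=O(N^{-8}).$$
The same bound compares each $\chi_j'$ with the sum of the $f_n$ over block $j$. All these sums are $O(N)$, so corresponding variances differ by $O(N^{-7})$. By (17),
$$\operatorname{Var}S'\sim\Sigma^2N,\qquad\sum_j\operatorname{Var}\chi'_j=O_\omega(N).$$

**Step 4: normal approximation.** We use the Berry–Esseen theorem for 2-dependent variables [CS, Theorem 2.6]. It bounds the Kolmogorov distance between the standardized sum $S'$ and the normal law by an absolute constant times
$$\frac{\sum_j\mathbb E|\chi'_j-\mathbb E\chi'_j|^3}{(\operatorname{Var}S')^{3/2}}\le\frac{C\ell\sum_j\operatorname{Var}\chi'_j}{(\operatorname{Var}S')^{3/2}}=O_\omega\Big(\frac{\log N}{\sqrt N}\Big).$$
The standardized versions of $S_N$ and $S'$ differ by $O(N^{-7})$ in $L^1$. By Markov's inequality and the boundedness of the normal density, passing from $S'$ to $S_N$ adds only $O(N^{-3})$ to the distance. ∎

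**Remark.** Uniqueness of the equivariant family is not enough for Theorem 4. Let a bit be read exactly at each step, and then flipped or not according to an i.i.d. fair environment. The stationary state is unique and there are no dark pairs. But from the initial state $I/2$, the record takes only two values for each $\omega$, so the standardized sums cannot be asymptotically normal. In this example $\kappa_n\equiv1$.
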